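# Parametric resonance in a one-dimensional Bose gas to all orders in the interaction with thermal phonons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a uniform, weakly interacting one-dimensional Bose gas whose coupling constant oscillates in time. The existing theory of the resulting pair production represents the interaction between quasiparticles by a damping rate and predicts a threshold. We sum the interaction with long-wavelength thermal phonons to all orders and show that there is no threshold. We obtain the growth laws for strong and weak modulation, and recover the known formula as a long-wavelength limit. Number squeezing between two single modes degrades at high gain, while the number difference between two wide momentum windows is unaffected.

*Keywords:* parametric resonance, number squeezing, quasicondensates

## 1. Introduction

Pairs of atoms with opposite momenta are a resource for interferometry and for laboratory studies of particle creation. One way to produce them is to modulate the interaction in an elongated Bose gas. An early experiment found correlated pairs but no number squeezing [1]. Entanglement has since been observed after short modulation [2], and the growth rate has been measured [3].

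The Bogoliubov approximation predicts exponential growth for any modulation strength $\delta$. Busch, Parentani and Robertson added a phenomenological damping rate $\gamma_k$ [4]. Ziń and Pylak derived the same formulas microscopically in three dimensions, using a self energy that is local in time and unaffected by the modulation [5]. They found growth for $\delta>\gamma_k$, saturation for $\delta<\gamma_k$, and a finite limit of the number squeezing parameter. They expected this picture to hold in one dimension with an effective $\gamma_k$, and later simulated the experiment [6].

Micheli and Robertson calculated the one-dimensional rate [7] and showed that the same formulas then describe the early stage of numerical simulations [8]. We call this description the damped model. They also noticed that the damping only moves quasiparticles to neighbouring modes, from which they can return, and they saw a decoherence that the model does not predict.

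Here we include all such processes. We express the population as a sum of positive terms and show that both regimes of [5] change. For strong modulation the reduction of the growth rate differs from that of [7]. For weak modulation the population does not saturate.

Several ingredients are borrowed. The coupling of a quasiparticle to sound is that of the mobile impurity model [9]. Zigzag paths go back to Feynman and Kac [10], the use of crossing numbers to Berezinskii [11], and our treatment of the weak modulation limit follows Spohn [12]. Growth at a rate of order $\delta^2$ over a bandwidth is known for incoherently pumped plasmas, from the random phase approximation and from special solvable models [13,14]. In the present problem a quasiparticle meets the same sound wave repeatedly, and we keep this memory exactly.

Section 2 defines the system, and Section 3 derives the coupling to thermal phonons. Section 4 treats the population and Section 5 the number squeezing. The longer calculations are in the Appendices.

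## 2. The system. Bogoliubov method and damped model

We take a quasicondensate of density $n_0$ and temperature $T$ on a ring of length $\mathcal L$. In terms of density and phase [15],

$$H=\int dx\left[\frac{\hbar^2}{2m}n(\partial_x\theta)^2+\frac{\hbar^2(\partial_xn)^2}{8mn}+\frac{g(t)}2n^2\right],\tag{1}$$

where $g(t)=g(1+\epsilon\cos2\omega t)$ for $t>0$ and $\epsilon\ll1$. With $c=\sqrt{gn_0/m}$ and $\xi=\hbar/mc$, the Bogoliubov frequency and group velocity are

$$\omega_k=ckz,\qquad v=c\,\frac{2z^2-1}{z}>c,\qquad z=\sqrt{1+k^2\xi^2/4}.\tag{2}$$

From now on $k>0$ is the resonant wave number, $\omega_k=\omega$. In the rotating wave approximation the modulation adds $\hbar\delta(b_{k'}b_{-k'}e^{2i\omega t}+\mathrm{h.c.})$ for each $k'$ near $k$, with $\delta=\epsilon\omega/4z^2$ [5].

We write the population of the resonant mode as

$$n_k(t)=n_k+(2n_k+1)P(t),\tag{3}$$

where $n_k$ is the initial thermal occupation. The Bogoliubov method gives $P=\sinh^2\delta t$. The result of [4,5,8] is equivalent to

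$$P_{\rm d}(t)=\delta\int_0^tdt'\,e^{-2\gamma_kt'}\sinh2\delta t',\tag{4}$$

which is bounded for $\delta<\gamma_k$.

## 3. Interaction with thermal phonons

Define

$$\eta=\frac{k_BT}{mc^2n_0\xi},\qquad\gamma_0=\frac{\eta c}{\xi}=\frac{k_BT}{\hbar n_0\xi}.$$

We work to leading order for $n_0\xi\to\infty$, with $k\xi$, $k_BT/mc^2$, $\delta/\gamma_0$ and $\gamma_0t$ fixed.

The spectrum is convex, so a three-wave process is resonant only when one wave number $q$ tends to zero [7]. On the time scale $1/\gamma_0$ the relevant modes have $q\sim\eta/\xi$. Their occupation is of order $n_0\xi$, so they are classical. They produce a density fluctuation $n_1$ and a flow velocity $v_s$,

$$n_1/n_0=\zeta_++\zeta_-,\qquad v_s=c(\zeta_+-\zeta_-),$$

where $\zeta_\sigma$ depends only on $u_\sigma=x-\sigma ct$. Their energy density is $gn_0^2(\zeta_+^2+\zeta_-^2)$. In equilibrium they are therefore independent Gaussian white noises,

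$$\langle\zeta_\sigma(u)\zeta_\sigma(u')\rangle=S\,\delta_{\rm D}(u-u'),\qquad S=\eta\xi/2.\tag{5}$$

The cubic part of (1) is

$$H_3=\int dx\left[\frac{\hbar^2}{2m}n_1(\partial_x\theta)^2-\frac{\hbar^2}{8mn_0^2}n_1(\partial_xn_1)^2\right].$$

We take one factor from the sound field and two from the modes near $\pm k$. A quasiparticle carries flow energy $\hbar\omega/2$, density gradient energy $(1-z^{-2})\hbar\omega/2$ and momentum $\pm\hbar k$. The frequencies of right and left movers are thus shifted by

$$V_{\rm R,L}=\frac{kc}{2z}\frac{n_1}{n_0}\pm kv_s.\tag{6}$$

Let $b_{\rm R,L}(x)$ be the envelopes of the modes near $\pm k$ in the rotating frame. The fields $\psi_{\rm R}=b_{\rm R}$ and $\psi_{\rm L}=-ib_{\rm L}^\dagger$ obey

$$\begin{aligned}(\partial_t+v\partial_x)\psi_{\rm R}&=-iV_{\rm R}\psi_{\rm R}+\delta\,\psi_{\rm L},\\(\partial_t-v\partial_x)\psi_{\rm L}&=+iV_{\rm L}\psi_{\rm L}+\delta\,\psi_{\rm R}.\end{aligned}\tag{7}$$

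Initially each envelope mode has the thermal occupation $n_k$.

Every rate in (7) is of order $\gamma_0$. The omitted effects are as follows.

- The curvature of the spectrum, terms quadratic in the slow fields, and the dependence of $v$ and $\delta$ on them give rates of order $\eta\gamma_0$.
- Dispersion and nonlinearity of the sound are small corrections to $cq$, which is itself of order $\gamma_0$.
- At order $\gamma_0$ the nonresonant modes give only a constant frequency shift, which we absorb in $k$.
- The back-action of the quasiparticles is of relative order $n_k(t)/n_0\xi$. As in [4,5,8], we stay below the nonlinear regime studied in [16].

The reduction to (7) rests on this power counting. The results below are derived from (7) without further approximation, except for (20).

Since $v\ne c$, a quasiparticle crosses both sound waves and acquires a Brownian phase. Dividing the couplings in (6) by the relative speeds gives

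$$\alpha=\frac{kc(1+1/2z)}{v-c}=\frac{k}{2(z-1)},\qquad\beta=\frac{kc(1-1/2z)}{v+c}=\frac{k}{2(z+1)}$$

for co- and counter-propagating sound. For $\delta=0$ the mean amplitude therefore decays as $e^{-\gamma_kt}$, with

$$2\gamma_k=S[\alpha^2(v-c)+\beta^2(v+c)]=\gamma_0(2z+1/z).\tag{8}$$

This is exactly the rate in equations (17) and (18) of [7]. We shall also need the pair dephasing rate

$$\gamma_p=S(\alpha+\beta)^2v=2\gamma_0\frac{z(2z^2-1)}{z^2-1}.\tag{9}$$

## 4. Parametric amplification

Iterating (7) in $\delta$ expresses its evolution operator $G$ as a sum over paths with velocity $\pm v$. Each turn gives a factor $\delta$. Right-moving segments contribute the phase $-\int V_{\rm R}dt$, and left-moving segments the phase $+\int V_{\rm L}dt$.

Let $N^{\rm R}_\sigma(u)$ and $N^{\rm L}_\sigma(u)$ count the right- and left-moving segments that cross the line $u_\sigma=u$. The total phase is

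$$\Phi=-\sum_{\sigma=\pm}\sigma\int du\,\zeta_\sigma w_\sigma,\qquad w_+=\alpha N_+^{\rm R}+\beta N_+^{\rm L},\qquad w_-=\beta N_-^{\rm R}+\alpha N_-^{\rm L}.$$

The resonant mode is $\mathcal L^{-1/2}\int\psi_{\rm R}\,dx$. Its commutation relation and translation invariance give (3) with $P=\langle|Z|^2\rangle$, where

$$Z=\int dx\,G_{\rm RL}(x,0)=\sum_{j\ \rm odd}\delta^j\int_{0<t_1<\dots<t_j<t}dt_1\cdots dt_j\,e^{i\Phi}.$$

The paths start at the origin moving left and turn at the times $t_i$. We take $\mathcal L>2vt$, so that $P$ does not depend on $\mathcal L$. The Gaussian average (5) then gives

$$P(t)=\sinh^2(\delta t)\,\mathrm E\big[e^{-A}\big],\qquad A=\frac S2\sum_\sigma\int du\,(w_\sigma-w'_\sigma)^2.\tag{10}$$

Here $\mathrm E$ averages over two independent paths, unprimed and primed. The turning times of each form a Poisson process of rate $\delta$, conditioned to have an odd number of points.

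Every pair of paths contributes positively to (10). Hence $P\le\sinh^2\delta t$, and any subset of pairs gives a lower bound. We distinguish four cases.

**1) Long wavelengths.** Let $k\xi\to0$ at fixed $\gamma_0$, $\delta$ and $t$. The terms of $A$ containing $\beta$ vanish. The segments weighted by $\alpha$ cover intervals of $u$ whose lengths shrink with $v-c$. For almost all turning times these intervals become disjoint, except for the common initial segment of the two paths.

Thus $A\to2\gamma_k(t-t_1)$, where $t_1$ is the first turn of either path. After $t_1$, one path turns an even and the other an odd number of times, so

$$P(t)\to2\delta\int_0^tdt_1\,e^{-2\gamma_k(t-t_1)}\cosh\delta(t-t_1)\sinh\delta(t-t_1)=P_{\rm d}(t).\tag{11}$$

In this limit the population formula of [5] is exact.

**2) Strong modulation.** In Appendix A we show that, at fixed $k\xi$ and $\gamma_0t$,

$$\lim_{\delta/\gamma_0\to\infty}\frac{P(t)}{\sinh^2\delta t}=e^{-2\gamma_\infty t},\qquad2\gamma_\infty=\frac{k_BT}{\hbar n_0\xi}\,(3+k^2\xi^2).\tag{12}$$

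The damped model gives $\gamma_k$ in place of $\gamma_\infty$. The ratio $\gamma_\infty/\gamma_k=z(4z^2-1)/(2z^2+1)$ exceeds one for every $k>0$. It equals 1.28 at $k\xi=1$ and 2.88 at $k\xi=3$.

**3) Weak modulation.** Let $\delta/\gamma_0\to0$ at fixed $k\xi$ and $\tau=\delta^2t/\gamma_p$. The damped model gives $P\to0$. To state the actual limit, define integral operators on the real line with kernels

$$K_1(d,d')=e^{-|d-d'|},\qquad K_2(d,d')=e^{-\max\{|d-d'|,\,(c/v)|d+d'|\}}.$$

Let $f(d)=e^{-\mu|d|}$ with $\mu=(z^2+1)/2z^2$. In Appendix B we show that $P$ tends, at every order in $\tau$, to

$$P_{\rm w}(\tau)=\tfrac12\Big[\big(e^{\tau(K_1+K_2)}-e^{\tau(K_1-K_2)}\big)f\Big](0).\tag{13}$$

The full function $P$ converges to $P_{\rm w}$ for small $\tau$, and $\liminf P\ge P_{\rm w}$ for every $\tau$. For large $\tau$,

$$\mathrm{const}\cdot e^{8\tau/3}\le P_{\rm w}(\tau)\le e^{4\tau},\tag{14}$$

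with a positive constant. Saturation is replaced by exponential growth on the time scale $\gamma_p/\delta^2$.

**4) Arbitrary modulation.** In Appendix C we prove that, for all $\delta$ and $t$,

$$P(t)\ge\sum_{j\ge0}\binom Jj\binom J{j+1}y^{2j+1},\qquad J=\Big\lfloor\frac{\gamma_pt}3\Big\rfloor,\quad y=\frac{9\delta^2}{4e\gamma_p^2}.\tag{15}$$

By Stirling's formula the sum grows as $(1+y)^{2J}$, up to a power of $J$. **The population therefore grows exponentially for every $\delta>0$.** In particular, the limit (11) is not uniform in time.

For the exponent $\Lambda=\liminf_{t\to\infty}t^{-1}\ln P$, Appendices A and C give

$$\max\left\{2\delta-2\gamma_\infty,\ \ 2\delta\,\frac{v-c}{v+c}\sqrt{1-\frac{c^2}{v^2}}\right\}\le\Lambda\le2\delta.\tag{16}$$

Thus $\Lambda$ is at least a fixed fraction of the Bogoliubov value, however large $\gamma_0/\delta$ is. The limits $\delta\to0$ and $t\to\infty$ do not commute. We expect the second lower bound to reflect rare sound configurations, which nonlinear effects would cut off in a real gas. The finite-time results (12)–(15) are the ones to compare with experiment.

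## 5. Number squeezing

We count quasiparticles, which a slow opening of the trap converts into atoms [3]. For two opposite momentum windows of $M$ modes each, centred on $\pm k$, let

$$s=\frac{\langle(N_{\rm R}-N_{\rm L})^2\rangle}{\langle N_{\rm R}+N_{\rm L}\rangle}.$$

The state is number squeezed if $s<1$.

The sound field never moves a quasiparticle from one envelope to the other. Appendix D shows that, as $M\to\infty$ at fixed $\mathcal L$ and $t$,

$$s=\frac{Mn_k(n_k+1)+o(1)}{Mn_k+\mathcal N(t)+o(1)}.\tag{17}$$

Here $\mathcal N$ is the total number of created pairs, and

$$\mathcal N(t)\ge(2n_k+1)\frac{\mathcal L}{2vt}P(t).\tag{18}$$

The variance keeps its initial value while $\mathcal N$ grows exponentially. When $n_k$ is negligible, that is for $k_BT\ll\hbar\omega$, wide windows give $s\to0$ for any $\delta/\gamma_k$ and any $t>0$.

Single modes behave differently. Put $Q=n_k(t)+\frac12-|\langle b_kb_{-k}\rangle|$. The criterion of nonseparability used in [4,8] is $Q<\frac12$. Correlations in (7) have finite range at finite $t$, so Wick's theorem holds for single modes as $\mathcal L\to\infty$. It gives

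$$s=\frac{Q\,(2n_k(t)+1-Q)-1/4}{n_k(t)}.\tag{19}$$

In the damped model $Q$ decreases to a constant. In Appendix D we find instead, to lowest order in $\gamma_0$ and for $\delta t\gg1$,

$$s\simeq2Q\simeq\frac{\gamma_0^2}{\gamma_p\delta}\,\frac{n_k(t)}{\sqrt{\pi\delta t}}.\tag{20}$$

Sound scatters amplified quasiparticles from neighbouring modes into the squeezed quadrature, so its noise grows with the population. This is a possible cause of the additional decoherence reported in [8], although we have not compared it with those data.

## 6. Summary

We have summed the interaction of parametrically amplified quasiparticles with thermal sound in one dimension. The damped model gives the correct population for $k\xi\to0$ at fixed time. At finite $k\xi$ it fails in three ways:

- There is no threshold.
- Under strong modulation the growth rate is reduced by $k_BT(3+k^2\xi^2)/\hbar n_0\xi$ rather than by the single-quasiparticle decay rate.
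- Number squeezing depends on the detection window. It degrades at high gain for single modes, while wide windows retain their initial variance.

These results concern a long uniform gas before nonlinear saturation. They do not affect the three-dimensional theory of [5]. We have bounded the exponent $\Lambda$ but have not determined it.

## Appendix A. Strong modulation

The distribution of $A/t$ depends on $\delta$ and $t$ only through $\delta t$. We therefore set $\delta=1$ and let $t\to\infty$. At first we drop the parity condition and continue the paths to infinite time.

The coordinate $u_+$ switches between the velocities $v-c$ and $-(v+c)$ at unit rate, so $u_+/t\to-c$. Let $h_{\rm R,L}(u)$ be the probabilities of reaching $0$ from $u<0$, for the two initial directions. They satisfy

$$(v-c)h_{\rm R}'=h_{\rm R}-h_{\rm L}=(v+c)h_{\rm L}',\qquad h_{\rm R}(0)=1,\qquad h_{\rm R,L}(-\infty)=0.$$

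Hence a path that crosses a level downwards returns to it with probability

$$\rho=h_{\rm L}(0)=\frac{v-c}{v+c}.$$

By the Markov property, for $u<0$ the number $N^{\rm R}_+(u)$ equals $j$ with probability $(1-\rho)\rho^j$. Also $N_+^{\rm L}=N_+^{\rm R}+1$. Therefore

$$\mathrm E(w_+-w_+')^2=(\alpha+\beta)^2\frac{2\rho}{(1-\rho)^2}=(\alpha+\beta)^2\frac{v^2-c^2}{2c^2}.\tag{A1}$$

The excursions of $u_+$ above its running minimum form a homogeneous Poisson process, indexed by their starting level. The number $N_+^{\rm R}(u)$ is a translation-covariant function of the excursions that start below $u$. Thus $(w_+,w_+')$ is stationary and ergodic for $u<0$, and averages over $u$ converge to (A1).

Now stop the paths at time $t$. Outside a strip of width $o(t)$ around $-ct$, the function $w_+$ is unchanged above the strip and zero below it. Stopping can only decrease $w_+$, so the ergodic theorem for $w_+^2$ bounds the contribution of the strip by $o(t)$. The levels $u>0$ contribute a finite amount. The case $\sigma=-$ is the mirror image, apart from a finite initial piece.

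Consequently, in probability,

$$\frac At\to S(\alpha+\beta)^2\frac{v^2-c^2}{2c}=\gamma_0(4z^2-1)=2\gamma_\infty.$$

We used $(\alpha+\beta)^2=4z^2/[\xi^2(z^2-1)]$ and $v^2-c^2=c^2(4z^2-1)(z^2-1)/z^2$.

The parity condition has probability tending to $1/4$, so it preserves this convergence. Since $e^{-A}\le1$, equation (12) follows. At fixed $\delta$, for any $a>2\gamma_\infty$ and large $t$, we have $\mathrm E[e^{-A}]\ge\frac12e^{-at}$. This gives the first lower bound in (16).

## Appendix B. Weak modulation

### B.1. A bound at each order

Consider the term of $P$ with $2n$ turns in total, at times $t_1<\dots<t_{2n}$. Fix which path makes each turn. There are at most $4^n$ choices.

The paths have the same starting point, so the integers $N^{\rm R}_\sigma-N'^{\rm R}_\sigma$ and $N^{\rm L}_\sigma-N'^{\rm L}_\sigma$ differ by at most one. They never have opposite signs, and therefore $|w_\sigma-w'_\sigma|\ge\beta|N^{\rm L}_\sigma-N'^{\rm L}_\sigma|$. The last difference jumps by $\pm1$ at each turn and nowhere else.

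Sort the turns by $u_\sigma$ and pair the first with the second, the third with the fourth, and so on. The difference is odd inside each pair. For either $\sigma$ we obtain

$$A\ge\frac{S\beta^2}2\sum_{\rm pairs}|\Delta u_\sigma|.\tag{B1}$$

Call the earlier turn of a pair opening and the later one closing. For $\sigma=+$, replace the closing times by the variables $\Delta u_+$. This change is triangular, with diagonal entries of modulus at least $v-c$. The opening times give at most $t^n/n!$, and there are at most $2^nn!$ pairings. The term is therefore bounded by

$$\left[\frac{32\,\gamma_p\tau}{S\beta^2(v-c)}\right]^n.\tag{B2}$$

### B.2. The surviving pairs of paths

Scale the opening times by $t$ and keep $\Delta u_+$ fixed. By (B1) we may take $t\to\infty$ under the integral. On the scale $t$, the closing times become linear functions of earlier opening times.

The limit vanishes unless the turns also coincide pairwise in $u_-$. A nonzero integral requires this to hold identically in the opening times. The two triangular systems of conditions are then equivalent, so they have the same closing turns.

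Let $j$ be the first closing turn and $i_\pm$ its partners in the two pairings. Let $p$ be the preceding turn on its path, or the starting point if there is none. All turning times before $j$ are free.

If $i_+=i_-=p$, one path turns twice at the same instant. We erase these two turns and continue.

Otherwise, we use the fact that $j$ lies on the ray leaving $p$. A combination $\lambda=c_+u_++c_-u_-$ with $c_\pm\ne0$ is constant on that ray, so

$$c_+u_+(i_+)+c_-u_-(i_-)=\lambda(p).$$

Differentiate with respect to the latest of the times of $i_+$, $i_-$ and $p$. Both $u_\pm$ vary along every ray, and $\lambda$ varies along the ray entering $p$. The identity can therefore hold only if $i_+=i_-=i$, where $i$ lies on the other path and is reached along the same ray as $j$.

No free turn can then precede $i$, because the latest such turn would shift only one of the two rays. So the paths turn together, and we restart the argument from that point.

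It follows that the paths coincide on the scale $t$. Their turns form $n$ clusters, in each of which either one path turns twice or both turn once.

### B.3. Summation

For almost all cluster times, the clusters and the pair of end points are far apart in both $u_+$ and $u_-$. Then $A$ is a sum of local terms.

Let $r$ and $l$ be the total times a path has spent moving right and left, so that

$$u_\pm=(v\mp c)r-(v\pm c)l.\tag{B3}$$

Define the offset $d=\gamma_p(l-l')$ while the paths move right and $d=\gamma_p(r-r')$ while they move left. Initially $d=0$.

At a turn, $w_\sigma$ jumps by $\pm(\alpha+\beta)$. A cluster therefore contributes $\frac S2(\alpha+\beta)^2(|\Delta u_+|+|\Delta u_-|)$ to $A$. By (B3), a double turn that changes $d$ into $d'$ has weight $K_1(d,d')$, and a joint turn has weight $K_2(d,d')$. The end points contribute $|d|(\alpha^2+\beta^2)/(\alpha+\beta)^2=\mu|d|$.

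The cluster times give $\tau^n/n!$, and the number of joint turns must be odd. This is the term of order $n$ in (13). The bound (B2) gives convergence of the sum for small $\tau$. Fatou's lemma gives the lower bound for all $\tau$.

The upper bound in (14) follows from $K_2\le K_1$ and $\int K_1\,dd'=2$.

For the lower bound, replace $K_2$ in the positive series by the smaller kernel $K_0=e^{-|d|-|d'|}$. The spectrum of $K_1$ is $[0,2]$, and $K_0$ is positive and of rank one. Hence $K_1-K_0\le2$, and $K_1+K_0$ has at most one eigenvalue above 2. Direct integration gives

$$K_1e^{-|d|/2}=\tfrac83e^{-|d|/2}-\tfrac43e^{-|d|},\qquad K_0e^{-|d|/2}=\tfrac43e^{-|d|}.$$

That eigenvalue is thus $8/3$. Its eigenfunction overlaps positively with both $f$ and $(K_1+K_0)(0,\cdot)$, which proves (14).

## Appendix C. Lower bounds on the population

We describe a path by the values $l_1<\dots<l_{j+1}$ of $l$ at its left-to-right turns, and the values $r_1<\dots<r_j$ of $r$ at the other turns. In the $(r,l)$ plane the turns lie at $(0,l_1),(r_1,l_1),(r_1,l_2),\dots$. The Jacobian from the turning times is one. Any two such sequences with $r_j+l_{j+1}<t$ define a path.

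### C.1. Finite times

Take $J=\lfloor t/2h\rfloor$ disjoint cells of length $h$ in $[0,t/2]$. Choose $j+1$ cells for the $l_i$ and $j$ cells for the $r_i$. Keep only pairs of paths that use the same choice. Each choice has weight $(\delta h)^{2(2j+1)}$, and within it all variables are independent and uniform. By Jensen's inequality the mean of $e^{-A}$ is at least $e^{-\bar A}$, where

$$\bar A=S\sum_\sigma\int du\,\mathrm{Var}\,w_\sigma(u).$$

The function $w_\sigma$ is a sum of steps $q_i\Theta(u-u_i)$. The step at the starting point is fixed. The other steps alternate in sign along the path. Their size is $\alpha+\beta$ at a turn, and $\alpha$ or $\beta$ at the end point $x=v(t-2l_{j+1})$.

Steps that are not neighbours along the path have independent positions. Neighbours share one variable and, by (B3), move in the same direction when it changes. Their step functions are positively correlated and their signs are opposite. Dropping the cross terms therefore cannot decrease $\bar A$.

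For the remaining terms we use

$$2\int du\,\mathrm{Var}\,\Theta(u-u_i)=\mathrm E|u_i-u_i'|,\qquad\mathrm E|r_i-r_i'|=\mathrm E|l_i-l_i'|=h/3.$$

Each turn contributes at most $2\gamma_ph/3$. The first turn and the end point depend on one variable only, and contribute at most $\gamma_ph/3$ each. Thus $\bar A\le(2j+1)\,2\gamma_ph/3$. Setting $h=3/(2\gamma_p)$ and summing over the choices gives (15).

### C.2. Long times

We use the following covering theorem [17]. The monotone functions with values in $[0,H]$, on a set of length $\ell$, can be covered by $\exp(B_0H\sqrt\ell/a)$ balls of radius $a$ in $L^2$. The constant $B_0$ is universal.

Fix an integer $I$ and let $t\to\infty$. Consider a reference trajectory made of $I$ equal cycles. In each cycle it moves with velocity $-c$ for a time $t_a=\rho t/I$, and then with velocity $v$ for a time $(1-\rho)t/I$. The coordinate $u_-$ is constant during the first stage. The coordinate $u_+$ returns to zero after each cycle.

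During the first stage $r$ and $l$ increase by

$$r_a=\tfrac12t_a(1-c/v),\qquad l_a=\tfrac12t_a(1+c/v).$$

For each cycle, place $\nu=\lfloor\delta\sqrt{r_al_a}\rfloor$ values $r_i$ and $\nu$ values $l_i$ in the corresponding intervals. Add one more $l_i$ in the last cycle. By Stirling's formula these paths have total weight

$$W=\left[\frac{(\delta^2r_al_a)^\nu}{(\nu!)^2}\right]^Ie^{o(t)}=\exp\left[\delta\rho t\sqrt{1-c^2/v^2}+o(t)\right].$$

By the Glivenko–Cantelli theorem, at least half of this weight belongs to paths that stay within $o(t)$ of the reference trajectory. We keep only those paths. They have three properties.

- The function $w_+$ vanishes outside a fixed interval of length $2ct/I$.
- All turns and end points have $u_-$ within $o(t)$ of $I+1$ fixed values, and the levels between these values are crossed exactly once. So $w_-$ is the same for all the paths outside a fixed set of length $o(t)$.
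- Each $w_\sigma$ is a difference of two monotone functions bounded by $B_1t$. The constants $B_i$ do not depend on $I$ or $t$.

Apply the covering theorem with $\ell=2ct/I$ and $a^2=tI^{-1/3}$. It divides the paths into at most $\exp(B_2tI^{-1/3})$ classes, with $A\le B_3tI^{-1/3}$ for two paths in the same class. We keep only such pairs and apply the Cauchy–Schwarz inequality to the class weights. This gives

$$P\ge\tfrac14W^2\exp[-(B_2+B_3)tI^{-1/3}].$$

Letting $t\to\infty$ and then $I\to\infty$ proves the second lower bound in (16).

## Appendix D. Number squeezing parameter

### D.1. Wide windows

Let $\sigma_3=\mathrm{diag}(1,-1)$. For each sound field, (7) implies $G^\dagger\sigma_3G=G\sigma_3G^\dagger=\sigma_3$ and $\|G\|\le e^{\delta t}$. Put $GG^\dagger=1+F$. Then $(1+F)\sigma_3(1+F)=\sigma_3$, and the diagonal blocks of $F$ are $2G_{\rm RL}G_{\rm RL}^\dagger$ and $2G_{\rm LR}G_{\rm LR}^\dagger$.

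The path expansion bounds the kernels $G_{\rm RL}$ and $G_{\rm LR}$ pointwise by their bounded values at $\zeta=0$. Hence $F$ is Hilbert–Schmidt and its diagonal blocks are trace class, with bounds independent of $\zeta$. The two traces are equal, because

$$G_{\rm RR}G_{\rm RR}^\dagger=1+G_{\rm RL}G_{\rm RL}^\dagger\quad\text{and}\quad G_{\rm RR}^\dagger G_{\rm RR}=1+G_{\rm LR}^\dagger G_{\rm LR}$$

are unitarily equivalent.

Let $\Pi$ project both components of $\psi$ on the $M$ lowest Fourier modes. Then $N_{\rm R}-N_{\rm L}$ is the symmetrised form of $\psi^\dagger\sigma_3\Pi\psi$. At fixed $\zeta$ the state is Gaussian, with symmetrised covariance $(n_k+\frac12)(1+F)$. Wick's theorem gives

$$\langle(N_{\rm R}-N_{\rm L})^2\rangle=2Mn_k(n_k+1)+(n_k+\tfrac12)^2\Big\{[\mathrm{Tr}\,\sigma_3\Pi F]^2-\mathrm{Tr}[\sigma_3\Pi F\sigma_3(1-\Pi)F]\Big\}.$$

Both terms in braces are uniformly bounded and vanish as $\Pi\to1$. Their averages over $\zeta$ therefore vanish too. This proves (17), with $\mathcal N=(2n_k+1)\langle\mathrm{Tr}\,G_{\rm RL}G_{\rm RL}^\dagger\rangle$. Since $G_{\rm RL}(x,0)=0$ for $|x|>vt$, the Cauchy–Schwarz inequality gives (18).

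### D.2. Single modes

Let $X=(2\mathcal L)^{-1/2}\int dx\,(\psi_{\rm R}-\psi_{\rm L})$. The correlation between the zero modes of $\psi_{\rm R}$ and $\psi_{\rm L}$ is a sum of positive terms like (10). Hence $Q$ is the symmetrised average $\langle|X|^2\rangle$.

Equation (7) gives $X(t)=e^{-\delta t}X(0)+Y$, where

$$Y=-\frac{i}{\sqrt{2\mathcal L}}\int_0^tdt'\,e^{-\delta(t-t')}\int dx\,(V_{\rm R}\psi_{\rm R}+V_{\rm L}\psi_{\rm L}).$$

The first term changes $\sqrt Q$ by at most $e^{-\delta t}\sqrt{n_k+1/2}$.

To lowest order in $S$, the fields in $Y$ are the Bogoliubov solutions, which are independent of $\zeta$. The component with wave number $q$ grows at the rate $\sqrt{\delta^2-v^2q^2}$. For $\delta t\gg1$ the dominant components have $v|q|\sim\sqrt{\delta/t}$. They satisfy $\psi_{\rm R}\simeq\psi_{\rm L}$ and have occupation $n_k(t)e^{-v^2q^2t/\delta}$.

For these components the time integral gives $1/2\delta$. Using $V_{\rm R}+V_{\rm L}=(kc/z)(\zeta_++\zeta_-)$, we find

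$$\langle|Y|^2\rangle\simeq\frac{Sk^2c^2}{4z^2\delta^2}\,n_k(t)\int\frac{dq}{2\pi}e^{-v^2q^2t/\delta}=\frac{Sk^2c^2\,n_k(t)}{8z^2v\delta\sqrt{\pi\delta t}}.$$

Since $Sk^2c^2/(z^2v)=4\gamma_0^2/\gamma_p$, this gives (20).
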